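\documentclass[review]{elsarticle}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\\}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{\mathcal T}
\newcommand{\Pa}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\begin{frontmatter}

\title{Sharp stability of triplet covers for phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"unewald, Huber, Moulton and Steel proved that a binary tree with positive edge lengths is determined by its exact leaf-to-leaf distances on any `triplet cover'. We extend this theorem to inexact distances, to trees with arbitrary vertex degrees, and to a larger class of covers. Suppose that $T$ has $n\ge 4$ leaves and that its interior edges are longer than $(n-2)\eps$. We show that every tree whose distances on the cover are within $\eps$ of those of $T$ is a refinement of $T$, and so is isomorphic to $T$ when $T$ is binary. The two trees then differ by at most $(n-2)\eps$ in each edge length and by at most $(2n-5)\eps$ in each leaf-to-leaf distance. Under the same assumption, a polynomial-time algorithm recovers a binary tree from arbitrary estimates on the cover with error at most $\eps$. All of these constants are best possible for every $n$. In particular, the optimal safety radius for reconstruction from triplet covers is exactly $1/(n-2)$.
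\end{abstract}

\end{frontmatter}

\section{Introduction}

Evolutionary trees are often inferred from estimates of the distances between their leaves. The justification is that a tree with leaf set $X$, positive edge lengths and no vertices of degree two is determined by the metric it induces on $X$ \cite{Bun71,SS03}. In practice the estimates contain errors, and for many pairs of leaves there is no estimate at all.

The effect of errors alone is well understood. Atteson \cite{Att99} showed that Neighbor-Joining returns the correct binary tree if every error is less than half the length of the shortest edge, and that no method has a larger `safety radius' than this value $\frac12$. Missing distances are harder to handle. It is NP-complete to decide whether a partial distance matrix comes from a tree \cite{FKW95}. On the other hand, $2n-3$ well-chosen distances determine a binary tree with $n$ leaves \cite{GLM04}.

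Dress, Huber and Steel \cite{DHS12} began a systematic study of the sets of pairs that determine a tree. They asked whether every {\em triplet cover} of a binary tree does so. This is a set of pairs that contains, for each interior vertex $v$, the three pairs from some triple of leaves with median $v$. The answer was shown to be yes for stable triplet covers in \cite{HS14} and for triplet covers of minimum size in \cite{HMS17}. Gr\"unewald, Huber, Moulton and Steel \cite[Theorem 2.1]{GHMS18} then settled the question for all triplet covers, and they gave a reconstruction algorithm. As far as we know, theirs is the strongest result on the question to date. It requires the tree to be binary and the distances to be exact. Errors and missing data have been treated together in other models, for example when all sufficiently short distances are estimated accurately \cite{Mos07}, but a triplet cover need not contain these pairs.

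This paper has three main results. The first (Theorem~\ref{main}) removes both requirements from the theorem of \cite{GHMS18}. It also applies to `weak' triplet covers, so it is more general even for binary trees and exact distances. The second (Theorem~\ref{algthm}) gives a polynomial-time algorithm for binary trees with safety radius $1/(n-2)$. The third (Theorem~\ref{sharp}) shows that none of the constants in the first two can be improved, even for triplet covers of minimum size.

Our proofs do not use the theorem of \cite{GHMS18}, but they adapt two ideas from that paper. One is to bound a pendant edge by means of a triangle in the cover and then merge cherries (their Proposition 2.2). The other is to change an edge above a set of leaves that contains no pair from the cover (Case A in the proof of their Theorem 2.3). The sharp constant comes from controlling how errors accumulate within merged sets of leaves, and from working at two ends of the competing tree at once.

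\subsection{Definitions}

Throughout, $X$ is a set of size $n\ge 4$, and we write $xy$ for the pair $\{x,y\}$.

\begin{itemize}
\item A {\em phylogenetic $X$--tree} $T$ is a tree with leaf set $X$ whose other ({\em interior}) vertices have degree at least 3. It is {\em binary} if these degrees all equal 3. An edge is {\em pendant} if it contains a leaf, and {\em interior} otherwise. A {\em cherry} is a pair of leaves with a common neighbour in $T$.

\item An {\em assignment of edge lengths} $\ell$ gives positive lengths to the interior edges and non-negative lengths to the pendant edges. We write $d_{(T,\ell)}$ for the path distance between vertices, and $f(T,\ell)$ for the least length of an interior edge ($\infty$ if there is none).

\item A {\em split} is a bipartition $A|B$ of $X$ into non-empty sets. Each edge of $T$ induces a {\em split of $T$}. For any split $\sigma$, we let $\ell(\sigma)$ be the length of the edge inducing $\sigma$, or $0$ if there is no such edge. A tree $T'$ {\em refines} $T$ if every split of $T$ is a split of $T'$, and $T\cong T'$ if the two trees have the same splits.

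\item A {\em branch} at an interior vertex $v$ is the set of leaves in one component of $T-v$. A {\em tripartition} of $T$ is an ordered partition $(A,B,C)$ of $X$ into non-empty sets that are all unions of branches at the same interior vertex.

\item Given $\T\subseteq\binom X2$, we call its elements {\em cords}. Two disjoint sets of leaves are {\em joined} if some cord meets both.

\item We call $\T$ a {\em weak triplet cover} for $T$ if, for every tripartition $(A,B,C)$ of $T$, there are $a,a'\in A$, $b\in B$ and $c\in C$ with
\begin{equation}\label{cover}
ab,\ bc,\ ca'\in\T.
\end{equation}
We allow $a=a'$. If this can always be arranged, then $\T$ is a {\em triplet cover}. For binary trees this is the usual notion.
\end{itemize}

One obtains a triplet cover for any $T$ by choosing, at each interior vertex, one leaf from every branch and taking all pairs of these leaves.

A weak triplet cover need not be a triplet cover. Take the binary tree on six leaves with cherries $aa'$, $bb'$ and $cc'$, and let
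$$\T=\{aa',bb',cc',ab,a'b,ab',a'c,a'c',ac',b'c\}.$$
The triangles $aa'b$, $bb'a$ and $cc'a'$ give (\ref{cover}) at the three outer interior vertices. The paths $a,b',c,a'$ and $b,a',c,b'$ and $c',a,b',c$ give it at the central vertex. No triangle of cords meets all three cherries, since it would have to contain $b'c$, and $ac,a'b'\notin\T$.

\section{Approximate distances on a triplet cover determine the tree}

In the following theorem nothing is assumed about the competing tree $T'$ except that it fits the data. Its edges may be arbitrarily short, and $\T$ need not be a cover of any kind for it.

\begin{theorem}\label{main}
Suppose that $\T$ is a weak triplet cover for a phylogenetic $X$--tree $T$ with edge lengths $\ell$, and that $\eps\ge0$ satisfies $f(T,\ell)>(n-2)\eps$. Let $T'$ be any phylogenetic $X$--tree, with edge lengths $\ell'$, such that
\begin{equation}\label{close}
|d_{(T',\ell')}(x,y)-d_{(T,\ell)}(x,y)|\le\eps\quad\mbox{for all } xy\in\T.
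\end{equation}
Then the following hold.
\begin{itemize}
\item[{\rm (i)}] $T'$ refines $T$.
\item[{\rm (ii)}] $|\ell'(\sigma)-\ell(\sigma)|\le(n-2)\eps$ for every split $\sigma$.
\item[{\rm (iii)}] $|d_{(T',\ell')}(x,y)-d_{(T,\ell)}(x,y)|\le(2n-5)\eps$ for all $x,y\in X$.
\end{itemize}
\end{theorem}

{\em Remarks:} If $T$ is binary, then (i) says that $T'\cong T$. If $\eps=0$, then the condition on $f(T,\ell)$ always holds, and (ii) gives $T'\cong T$ and $\ell'=\ell$ for every $T$. Apart from the trivial case $n=3$, Theorem 2.1 of \cite{GHMS18} is the case in which $\eps=0$, $T$ is binary and $\T$ is a triplet cover.

\subsection{Preliminaries}\label{prelim}

Two splits are {\em compatible} if a side of one is disjoint from a side of the other. We use Buneman's theorem \cite{Bun71,SS03} in the following form. A set of splits that contains every split $\{x\}|X-\{x\}$ is the set of splits of a phylogenetic $X$--tree if and only if it is pairwise compatible. This tree is unique, and it is binary if and only if the set is a maximal pairwise compatible set.

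We say that a set $A$ is {\em compatible with $T$} if $A|X-A$ is compatible with every split of $T$. In that case the split, if absent, can be inserted into $T$ as an edge of length zero. This has three standard consequences.

\begin{itemize}
\item[(F1)] If $A$ is compatible with $T$ and $|A|\le n-2$, then there is a unique interior vertex $v(A)$ such that $A$ is a union of branches at $v(A)$ and omits at least two of them. Conversely, every non-empty proper subset of $X$ that is a union of branches at one vertex is compatible with $T$.

\item[(F2)] If three sets compatible with $T$ partition $X$, then they are the branches at a vertex of some binary refinement of $T$. Hence they form a tripartition of $T$, in any order.

\item[(F3)] Let $\Pa$ be a partition of $X$ into at least three sets ({\em blocks}) compatible with $T$. Insert their splits into $T$ and replace the subtree on each block by a single leaf. This gives a phylogenetic tree $T_\Pa$ with leaf set $\Pa$. Its interior edges are interior edges of $T$, and its leaf $A$ is adjacent to $v(A)$. For distinct blocks $A$ and $B$, every path in $T$ from $A$ to $B$ runs through $v(A)$ and then $v(B)$.
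\end{itemize}

For the rest of this subsection we assume that $\T$ is a weak triplet cover for $T$ and that (\ref{close}) holds. We assume nothing about $f(T,\ell)$. Put $d=d_{(T,\ell)}$ and $d'=d_{(T',\ell')}$, and put $\Delta=d'-d$ on pairs of leaves. We write $v'(A)$ for the vertex given by (F1) in $T'$.

We define {\em shared} sets recursively. Every singleton is shared. A larger set $A$ is shared if $|A|\le n-2$, $A$ is compatible with both $T$ and $T'$, and $A$ is the disjoint union of two shared sets. For a shared set $A$ and $x\in A$, let
$$h_A(x)=d'(x,v'(A))-d(x,v(A)).$$
A path from $A$ to $X-A$ passes through $v(A)$ in $T$ and through $v'(A)$ in $T'$, so
\begin{equation}\label{transfer}
h_A(x)-h_A(x')=\Delta(x,y)-\Delta(x',y)\quad\mbox{for } x,x'\in A,\ y\in X-A.
\end{equation}

\begin{lemma}\label{height}
Suppose that $A$ is shared and $x,x'\in A$. Then
\begin{itemize}
\item[{\rm (i)}] $|h_A(x)-h_A(x')|\le 2(|A|-1)\eps$;
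\item[{\rm (ii)}] $h_A(x)\le(2|A|-\frac12)\eps$.
\end{itemize}
\end{lemma}

\pf
{\em Part (i):} We use induction on $|A|$, the case $|A|=1$ being trivial. Let $A$ be the disjoint union of shared sets $A_1$ and $A_2$. By (\ref{transfer}), $h_A-h_{A_i}$ is constant on $A_i$, so $h_A$ varies by at most $2(|A_i|-1)\eps$ on $A_i$. By (F2) and (\ref{cover}), applied to $(A_1,A_2,X-A)$, there are cords $a_1c$ and $a_2c$ with $a_i\in A_i$ and $c\notin A$. Hence $|h_A(a_1)-h_A(a_2)|\le2\eps$ by (\ref{transfer}). The three bounds add up to $2(|A|-1)\eps$.

\smallskip
\noindent{\em Part (ii):} Put $v=v(A)$ and $v'=v'(A)$. Group the remaining branches at $v$ into two non-empty sets $B$ and $C$, and choose $a,a',b,c$ as in (\ref{cover}). In $T$ the paths for all three cords pass through $v$, so
$$d(a,b)+d(a',c)-d(b,c)=d(a,v)+d(a',v).$$
In $T'$ the paths for $ab$ and $a'c$ pass through $v'$, so the triangle inequality gives
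$$d'(a,b)+d'(a',c)-d'(b,c)\ge d'(a,v')+d'(a',v').$$
Thus $h_A(a)+h_A(a')\le3\eps$. So some value of $h_A$ is at most $\frac32\eps$, and the result follows from Part (i).
\epf

Given leaves $a_1,\dots,a_4$ and a function $p$ on pairs of leaves, write
$$\Phi(p)=p(a_1,a_2)-p(a_2,a_3)+p(a_3,a_4)-p(a_4,a_1).$$
We say that a tree {\em displays} $a_1a_2|a_3a_4$ if some edge separates $a_1,a_2$ from $a_3,a_4$. If $p$ is the metric of such a tree and $D$ is the total length of these edges, then $\Phi(p)=-2D$. Likewise, if the tree displays $a_2a_3|a_4a_1$ and the separating edges have total length $D$, then $\Phi(p)=2D$.

\begin{lemma}\label{cycle}
Suppose that $A_1,\dots,A_4$ are disjoint shared sets and that $A_i$ is joined to $A_{i+1}$ for each $i$ (modulo 4). Then $|\Phi(d')-\Phi(d)|\le2(n-2)\eps$ for any choice of $a_i\in A_i$.
\end{lemma}

\pf
Write $h_i=h_{A_i}$, and choose cords $x_iy_{i+1}$ with $x_i,y_i\in A_i$. Two applications of (\ref{transfer}) give
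$$\Delta(a_i,a_{i+1})=\Delta(x_i,y_{i+1})+h_i(a_i)-h_i(x_i)+h_{i+1}(a_{i+1})-h_{i+1}(y_{i+1}).$$
The terms $h_i(a_i)$ cancel in the alternating sum, leaving
$$\Phi(\Delta)=\sum_{i=1}^4(-1)^{i+1}\big(\Delta(x_i,y_{i+1})+h_i(y_i)-h_i(x_i)\big).$$
By Lemma~\ref{height}(i), $|\Phi(\Delta)|\le\sum_i(2|A_i|-1)\eps\le(2n-4)\eps$.
\epf

\begin{proposition}\label{local}
If $T$ and $T'$ have a common binary refinement, then the inequalities in Theorem~\ref{main}(ii) and (iii) hold. If, in addition, $f(T,\ell)>(n-2)\eps$, then $T'$ refines $T$.
\end{proposition}

\pf
Let $S$ be a common binary refinement, and regard $\ell$ and $\ell'$ as non-negative lengths on the edges of $S$. Every branch of $S$ is shared, by induction on its size. Every tripartition of $S$ is a tripartition of $T$, by (F2). For (ii) we need only consider splits $\sigma$ of $S$.

Suppose that $\sigma$ is induced by the pendant edge at $x$. Applying (\ref{cover}) at the neighbour of $x$, with $A=\{x\}$, gives cords $xb,bc,cx$ such that
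$$2(\ell'(\sigma)-\ell(\sigma))=\Delta(x,b)+\Delta(x,c)-\Delta(b,c).$$
Hence $|\ell'(\sigma)-\ell(\sigma)|\le\frac32\eps\le(n-2)\eps$.

Now suppose that $\sigma=A_1\cup A_2|A_3\cup A_4$ is induced by an interior edge, where $A_1,A_2$ are branches at one end and $A_3,A_4$ are branches at the other. Applying (\ref{cover}) to $(A_1,A_2,A_3\cup A_4)$ shows that $A_1$ is joined to $A_2$, and that one of $A_3,A_4$, say $A_3$, is joined to both of them. Likewise $A_3$ is joined to $A_4$, and one of $A_1,A_2$, say $A_1$, is joined to both of them. So Lemma~\ref{cycle} applies, with $\Phi(d)=-2\ell(\sigma)$ and $\Phi(d')=-2\ell'(\sigma)$. This proves (ii).

For (iii), let $x\ne y$, and choose distinct branches $A\ni x$ and $B\ni y$ at a vertex of $S$. There is a cord $ab$ with $a\in A$ and $b\in B$. Since $|A|+|B|\le n-1$, (\ref{transfer}) and Lemma~\ref{height}(i) give
$$|\Delta(x,y)|\le|\Delta(a,b)|+2(|A|+|B|-2)\eps\le(2n-5)\eps.$$

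Finally, if $f(T,\ell)>(n-2)\eps$, then (ii) gives $\ell'(\sigma)>0$ for the split $\sigma$ of every interior edge of $T$. So $T'$ refines $T$.
\epf

\begin{lemma}\label{coarse}
Suppose that $T$ and $T'$ have no common binary refinement. Let $\Pa$ be a partition of $X$ into $m\ge3$ shared sets, with $m$ as small as possible. Then $m\ge4$, and no two blocks $A\neq B$ satisfy both $v(A)=v(B)$ and $v'(A)=v'(B)$.
\end{lemma}

\pf
If $m=3$, then the recursive decompositions of the three blocks describe a binary tree whose splits are compatible with those of $T$ and of $T'$. By the maximality in Buneman's theorem it refines both trees, a contradiction. So $m\ge4$. If $v(A)=v(B)$ and $v'(A)=v'(B)$, then $A\cup B$ is compatible with both trees by (F1), and it has size at most $n-2$. It is therefore shared, contrary to the choice of $m$.
\epf

\subsection{Proof of Theorem~\ref{main}}

Fix $T$, $\ell$, $\T$ and $\eps$, and put $f=f(T,\ell)$. Call a split {\em bad} if it is incompatible with some split of $T$. A tree with no bad split has a common binary refinement with $T$. So, by Proposition~\ref{local}, it suffices to show that no tree satisfying (\ref{close}) has a bad split.

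Suppose otherwise, and choose $(T',\ell')$ satisfying (\ref{close}) with the least positive number of bad splits. Take $\Pa$ and $m$ as in Lemma~\ref{coarse}, so that $T_\Pa$ and $T'_\Pa$ have no cherry in common. Since $T_\Pa$ has a cherry, $T'_\Pa$ has more than one interior vertex. Hence it has two distinct interior vertices $w_1$ and $w_2$, each incident with exactly one interior edge.

\medskip
CLAIM: For $i=1,2$, some two of the blocks adjacent to $w_i$ in $T'_\Pa$ are joined.

\medskip
\noindent{\em Proof of claim:} Suppose that this fails for $w_i$. Let $Y$ be the union of the blocks adjacent to $w_i$, of which there are at least two. Then $\sigma=Y|X-Y$ is induced by an interior edge of $T'$, of length $t>0$ say.

The split $\sigma$ is bad. Otherwise, some binary refinement of $T$ would have $Y$ and all the blocks among its branches. Two blocks inside $Y$ would then be branches at the same vertex of this refinement, and so would be joined, by (F2) and (\ref{cover}).

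Form $(T'',\ell'')$ from $(T',\ell')$ by deleting $\sigma$ and adding $t$ to the length of $A|X-A$ for every block $A\subseteq Y$, inserting this split if it is absent. The resulting splits are pairwise compatible. The distance between two leaves increases by $2t$ if they lie in different blocks inside $Y$, and is unchanged otherwise. No cord is affected, so $(T'',\ell'')$ satisfies (\ref{close}).

The inserted splits are not bad, so $T''$ has one bad split fewer than $T'$. By the choice of $T'$ it has none, and so $T''$ refines $T$ by Proposition~\ref{local}. But $\sigma$ is compatible with every split of $T''$, and hence with every split of $T$. This contradicts the fact that $\sigma$ is bad, and proves the claim.

\medskip
The claim provides four distinct blocks $A_1,B_1,A_2,B_2$ with $v'(A_i)=v'(B_i)=w_i$, and cords $a_ib_i$ with $a_i\in A_i$ and $b_i\in B_i$. Put $D_i=d(v(A_i),v(B_i))$. By Lemma~\ref{coarse}, $v(A_i)\ne v(B_i)$, so $D_i\ge f$. By (F3),
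$$\Delta(a_i,b_i)=h_{A_i}(a_i)+h_{B_i}(b_i)-D_i.$$
Since $\Delta(a_i,b_i)\ge-\eps$, Lemma~\ref{height}(ii) gives
\begin{equation}\label{gap}
f\le D_i\le2(|A_i|+|B_i|)\eps\qquad(i=1,2).
\end{equation}
As $T_\Pa$ has an interior edge, at least one of the following cases applies.
\begin{itemize}
\item[] {\bf Case A:} $m\ge6$.
\item[] {\bf Case B:} $m=5$ and $T_\Pa$ is binary.
\item[] {\bf Case C:} $T_\Pa$ has exactly one interior edge.
\end{itemize}
We show that each case gives $2f\le2(n-2)\eps$, contrary to our hypothesis.

In Case A, the four blocks together contain at most $n-2$ leaves, so it suffices to add the two instances of (\ref{gap}).

In Case B, $T_\Pa$ has two cherries and one middle leaf. One of the pairs $A_i,B_i$ avoids the middle leaf. This pair is not a cherry, so the path from $v(A_i)$ to $v(B_i)$ has two edges. Hence $2f\le D_i\le2(n-2)\eps$ by (\ref{gap}).

In Case C, we may rename the blocks within each pair so that $A_1,A_2$ are adjacent to one end of the interior edge and $B_1,B_2$ to the other. Applying (\ref{cover}) at these two vertices shows that $A_1$ is joined to $A_2$ and that $B_1$ is joined to $B_2$. So Lemma~\ref{cycle} applies to the sequence $A_1,A_2,B_2,B_1$. Now $T$ displays $a_1a_2|b_2b_1$, while $T'$ displays $a_2b_2|b_1a_1$. Thus $\Phi(d)\le-2f$ and $\Phi(d')>0$, and the lemma gives $2f\le2(n-2)\eps$.
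\epf

\section{Reconstructing a binary tree from approximate distances}

Theorem~\ref{main} compares two tree metrics. Estimated distances need not come from any tree, and the next result allows for this.

\begin{theorem}\label{algthm}
There is a polynomial-time algorithm with the following property. Its input is a set $\T\subseteq\binom X2$ and a rational-valued function $\delta$ on $\T$. Suppose that $\T$ is a weak triplet cover for a binary phylogenetic $X$--tree $T$ with edge lengths $\ell$, and that
$$\eps:=\max_{xy\in\T}|\delta(x,y)-d_{(T,\ell)}(x,y)|<\frac{f(T,\ell)}{n-2}.$$
Then the algorithm returns $T$.
\end{theorem}

The algorithm is not given $\eps$ or $f(T,\ell)$. It merges blocks of leaves until at most five remain, and then tests the few trees that are left. Below we write $d=d_{(T,\ell)}$ and $f=f(T,\ell)$.

\subsection{The algorithm}

We maintain a partition $\Pa$ of $X$, a rooted binary tree on each block, and a function $g:X\to\R$. Initially the blocks are singletons and $g=0$. For a cord $xy$, put
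$$\hat\delta(x,y)=\delta(x,y)-g(x)-g(y).$$

Given two blocks $A$ and $B$, let $N$ be the set of leaves $c\notin A\cup B$ such that $\{c\}$ is joined to both $A$ and $B$. Call $\{A,B\}$ a {\em candidate} if $|A|+|B|\le(n-2)/2$, $A$ is joined to $B$, and $N\ne\emptyset$. For each candidate fix a cord $a_0b_0$, and cords $a_cc$ and $b_cc$ for every $c\in N$, where $a_0,a_c\in A$ and $b_0,b_c\in B$. Put
$$q(c)=\hat\delta(a_c,c)-\hat\delta(b_c,c).$$
The {\em spread} of the candidate is $\max_N q-\min_N q$. The candidate {\em passes} if
\begin{equation}\label{test}
\hat\delta(a,y)-\hat\delta(y,z)+\hat\delta(z,a')-\hat\delta(a_0,b_0)-q(c)>0
\end{equation}
for all $c\in N$ and all cords $ay,yz,za'$ with $a,a'\in A$ and $y,z\notin A\cup B$, and if the same holds with $A$ and $B$ interchanged (which replaces $q$ by $-q$).

\medskip
\noindent{\bf Stage 1.} While $|\Pa|\ge6$, choose a passing candidate $\{A,B\}$ of least spread. Pick $c\in N$ and add the current value of $q(c)$ to $g(x)$ for every $x\in A$. Replace $A$ and $B$ by $A\cup B$, and join their rooted trees at a new root.

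\medskip
\noindent{\bf Stage 2.} Form the at most 15 binary phylogenetic $X$--trees obtained from a binary tree with leaf set $\Pa$ by substituting the rooted tree of each block for its leaf. Return one such tree $S$ for which $\T$ is a weak triplet cover and for which there are edge lengths $\ell_S$ and a number $\eta\ge0$ with
\begin{equation}\label{accept}
|\delta-d_{(S,\ell_S)}|\le\eta\mbox{ on }\T\qquad\mbox{and}\qquad f(S,\ell_S)>(n-2)\eta.
\end{equation}

\medskip
If a required choice does not exist, the algorithm stops. Stage 1 has fewer than $n$ rounds, each with polynomially many additions and comparisons. Condition (\ref{accept}) is a system of linear inequalities in $\ell_S$ and $\eta$, so it can be tested by linear programming. Hence the running time is polynomial.

\subsection{Proof of Theorem~\ref{algthm}}

We first show that Stage 1 never fails and preserves two properties, both of which hold initially.
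\begin{itemize}
\item[(I1)] Every block is a branch of $T$, and its rooted tree is the corresponding subtree of $T$.
\item[(I2)] On every block $A$, the function $r(x)=g(x)-d(x,v(A))$ varies by at most $2(|A|-1)\eps$.
\end{itemize}

Assume (I1) and (I2), and consider a candidate $\{A,B\}$. Put $u=v(A)$, $w=v(B)$ and $D=d(u,w)$. For $c\in N$, let $t(c)$ be the distance from $u$ to the median of $u$, $w$ and $c$. Then $d(u,c)-d(w,c)=2t(c)-D$. For cords $ay,yz,za'$ as in (\ref{test}), let $\rho$ be the distance from $u$ to the path between $y$ and $z$. Writing $\pm\theta$ for a term of absolute value at most $\theta$, we have
\begin{align*}
q(c)&=2t(c)-D-r(a_c)+r(b_c)\pm2\eps,\\
\hat\delta(a_0,b_0)&=D-r(a_0)-r(b_0)\pm\eps,\\
\hat\delta(a,y)-\hat\delta(y,z)+\hat\delta(z,a')&=2\rho-r(a)-r(a')\pm3\eps.
\end{align*}
By (I2), $q(c)-q(c')$ differs from $2t(c)-2t(c')$ by at most $2(|A|+|B|)\eps$. Also by (I2), the left-hand side $L$ of (\ref{test}) differs from $2\rho-2t(c)$ by at most
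$$6\eps+4(|A|-1)\eps+2(|B|-1)\eps=(4|A|+2|B|)\eps.$$
Since $|A|+|B|\le(n-2)/2$, we obtain
\begin{align}
q(c)-q(c')&=2t(c)-2t(c')\pm(n-2)\eps,\label{spread}\\
L&=2\rho-2t(c)\pm2(n-2)\eps.\label{slack}
\end{align}

\medskip
CLAIM 1: If $|\Pa|\ge6$, then some passing candidate has spread at most $(n-2)\eps$.

\medskip
\noindent{\em Proof of claim:} The binary tree $T_\Pa$ has two disjoint cherries, whose four blocks contain at most $n-2$ leaves. So one cherry $\{A,B\}$ has $|A|+|B|\le(n-2)/2$, and it is a candidate by (\ref{cover}). Here $u=w$ and $t=0$, so (\ref{spread}) bounds the spread. Any two leaves $y,z\notin A\cup B$ lie in the third branch at $u$, so an interior edge separates the path between them from $u$. Hence $\rho\ge f$, and $L>0$ by (\ref{slack}). The same holds with $A$ and $B$ interchanged, so the candidate passes.

\medskip
CLAIM 2: A passing candidate of spread at most $(n-2)\eps$ is a cherry of $T_\Pa$.

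\medskip
\noindent{\em Proof of claim:} Suppose that $u\ne w$. Distinct values of $t$ differ by at least $f$, so (\ref{spread}) shows that $t$ is constant on $N$. Interchanging $A$ and $B$ replaces $t$ by $D-t$. We may therefore assume that this constant is non-zero, and hence at least $f$.

Let $A,C,C'$ be the branches at $u$, where $B\subseteq C'$. By (\ref{cover}) there are cords $ay,yz,za'$ with $a,a'\in A$, $y\in C$ and $z\in C'$. If $z\in B$, then $y\in N$ and $t(y)=0$, which is impossible. So $y,z\notin A\cup B$, and these cords occur in (\ref{test}). They have $\rho=0$, so $L\le-2f+2(n-2)\eps<0$ by (\ref{slack}). Thus the candidate does not pass, a contradiction.

\medskip
By the two claims, each round merges a cherry of $T_\Pa$, and so preserves (I1). The update of $g$ makes $q(c)=0$, so that $|r(a_c)-r(b_c)|\le2\eps$. Hence $g(x)-d(x,u)$ varies on $A\cup B$ by at most
$$2(|A|-1)\eps+2\eps+2(|B|-1)\eps=2(|A\cup B|-1)\eps.$$
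Replacing $u$ by $v(A\cup B)$ changes this function by a constant, so (I2) is preserved too.

It follows that $T$ is among the trees formed in Stage 2. It satisfies (\ref{accept}) with $\ell_S=\ell$ and $\eta=\eps$. Suppose that a tree $S\not\cong T$ could also be returned. We apply Section~\ref{prelim} to $T$ and $S$, with $\eps+\eta$ in place of $\eps$. The blocks from Stage 1 are shared. So Lemma~\ref{coarse} gives a partition $\mathcal Q$ of $X$ into four or five shared sets such that the binary trees $T_{\mathcal Q}$ and $S_{\mathcal Q}$ have no common cherry. Since $\T$ is a weak triplet cover for both trees, the two blocks in any cherry of either tree are joined.

\medskip
CLAIM 3: There are distinct blocks $A_1,\dots,A_4$, each joined to the next (modulo 4), such that $T_{\mathcal Q}$ displays $A_1A_2|A_3A_4$ and $S_{\mathcal Q}$ displays $A_2A_3|A_4A_1$.

\medskip
\noindent{\em Proof of claim:} We need four blocks on which the trees display different quartets, with both pairs in each quartet joined. This is immediate if $|\mathcal Q|=4$.

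Otherwise, let $T_{\mathcal Q}$ have cherries $\{U,U'\}$ and $\{W,W'\}$ and middle leaf $C$. One cherry of $S_{\mathcal Q}$ avoids $C$, and we may assume that it is $\{U,W\}$. If the other is $\{U',W'\}$, then the blocks $U,U',W,W'$ will do. So, by symmetry, assume that the other is $\{C,U'\}$. Applying (\ref{cover}) at $v(C)$, with $C$ as the first part, shows that $C$, one of $U,U'$ and one of $W,W'$ are pairwise joined. Hence one of the following rows applies.
\begin{center}
\begin{tabular}{lcc}
pairs known to be joined & $T_{\mathcal Q}$ displays & $S_{\mathcal Q}$ displays\\ \hline
$CW$ & $UU'|CW$ & $UW|CU'$\\
$CW'$ and $UW'$ & $UU'|CW'$ & $UW'|CU'$\\
$U'W'$ & $UU'|WW'$ & $UW|U'W'$
\end{tabular}
\end{center}
In each row all four pairs are joined, which proves the claim.

\medskip
For leaves $a_i\in A_i$, Claim 3 gives
$$\Phi(d_{(S,\ell_S)})-\Phi(d)\ge2f(S,\ell_S)+2f>2(n-2)(\eta+\eps).$$
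This contradicts Lemma~\ref{cycle}. So the algorithm returns $T$.
\epf

\section{The constants are best possible}

Every triplet cover for a binary tree has at least $2n-3$ cords \cite{HMS17}. Our last result shows that the bounds above are attained by covers of this size.

\begin{theorem}\label{sharp}
Let $n\ge4$ and $\eps>0$. The following hold even when $T$ is required to be binary and $\T$ is required to be a triplet cover of size $2n-3$.
\begin{itemize}
\item[{\rm (a)}] Theorem~\ref{main}(i) can fail if $f(T,\ell)=(n-2)\eps$.
\item[{\rm (b)}] Equality can hold in Theorem~\ref{main}(ii), and in Theorem~\ref{main}(iii).
\item[{\rm (c)}] No method can always recover $T$ from $\T$ and from estimates on $\T$ with error at most $f(T,\ell)/(n-2)$.
\end{itemize}
\end{theorem}

\pf
Given $p:X\to\R$ and $\lambda:X\to\R^{>0}$, attach each leaf $x$ to the point $p(x)$ of the interval $[\min p,\max p]$ by an edge of length $\lambda(x)$, and suppress vertices of degree two. This gives a phylogenetic $X$--tree with distances
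$$\lambda(x)+\lambda(y)+|p(x)-p(y)|\qquad(x\ne y).$$
If $p$ is injective, then the tree is binary. In that case $\T$ is a triplet cover for it provided that each leaf, other than the two extreme ones, forms a triangle of cords with a leaf on its left and a leaf on its right. Put $M=10n\eps$.

Let $X=\{x_1,\dots,x_{n-1},z\}$ and
$$\T=\{x_ix_j:1\le j-i\le2\}\cup\{x_1z,x_2z\},$$
so that $|\T|=2n-3$. For $|t|\le2\eps$, let $T_t$ be the tree, with metric $d_t$, given by
\begin{align*}
p(x_i)&=(-1)^i(n-1-i)M+(i-1)t, & p(z)&=0,\\
\lambda(x_i)&=M+(-1)^it/2, & \lambda(z)&=M-t/2.
\end{align*}
For $i<j$, the sign of $p(x_i)-p(x_j)$ is $(-1)^i$. So $x_{i+2}$ lies between $x_i$ and $x_{i+1}$, and $z$ lies between $x_1$ and $x_2$. Hence, for $t\ne0$, the tree $T_t$ is binary and has $\T$ as a triplet cover. Its shortest interior edge joins the neighbours of $z$ and $x_{n-1}$, and has length $(n-2)|t|$. In $T_0$ this edge is contracted.

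A direct calculation shows that $d_t-d_0$ equals $(-1)^{i+1}t$ on the cords $x_ix_{i+1}$ and $x_ix_{i+2}$, equals $-t$ on $x_1z$, and equals $t$ on $x_2z$. Therefore
$$|d_t(x,y)-d_s(x,y)|=|t-s|\quad\mbox{for all } xy\in\T.$$

\noindent{\em Part (a):} Take $T=T_\eps$ and $T'=T_0$.

\smallskip
\noindent{\em Part (b):} For equality in (ii), take $T=T_{2\eps}$ and $T'=T_\eps$.

For equality in (iii), take instead $X=\{x_1,\dots,x_n\}$ and $\T=\{x_ix_j:1\le j-i\le2\}$. Define $T$ by $p(x_i)=iM$ and $\lambda=M$, and define $T'$ by $p(x_i)=i(M+2\eps)$ and $\lambda=M-\frac32\eps$. Then $\T$ is a triplet cover for $T$ of size $2n-3$. For $i<j$, the distance between $x_i$ and $x_j$ changes by $(2(j-i)-3)\eps$. This has absolute value $\eps$ on every cord and equals $(2n-5)\eps$ on $x_1x_n$.

\smallskip
\noindent{\em Part (c):} Return to the first family. The trees $T_\eps$ and $T_{-\eps}$ are not isomorphic, since they display $x_1z|x_{n-1}x_2$ and $x_1x_{n-1}|zx_2$ respectively. Both have $\T$ as a triplet cover, and in both the shortest interior edge has length $(n-2)\eps$. On $\T$, the estimates $\delta=d_0$ are within $\eps$ of the distances in either tree. So any method fails for at least one of the two.
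\epf

\noindent{\bf Remark}

\begin{itemize}
\item[] Theorems~\ref{algthm} and~\ref{sharp}(c) show that the optimal safety radius over all triplet covers of binary trees is $1/(n-2)$, compared with $\frac12$ when all distances are available \cite{Att99}. This is a worst case, and it would be interesting to determine the optimal radius for a given tree and a given cover.
\end{itemize}

\end{document}
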